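\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\qe}{\mathfrak q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\BL}{\mathbb L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sa}{\mathsf a}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Bilinear identities in a general $\Omega$-background]{Crossed and folded instantons, bilinear identities,\\ and the quantum Krichever curve\\ in a general $\Omega$-background}
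\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grekov and Nekrasov proved three bilinear identities for the crossed and folded instanton observables of $\cN=2^*$ theory in the limit $\ve_2\to0$. We extend all three to a generic $\Omega$-background. The theta series is unchanged, while the product of two observables becomes an explicit contour integral of their joint partition function. The result holds for all circular quivers in four, five and six dimensions. In $U(N)$ gauge theory the first two identities give an exact version of the quantum Krichever curve, whose coefficients are polynomials of degree $N$. For $N=2$ it is a closed equation, and its Fourier transform is the non-stationary Lam\'e equation.
\end{abstract}

\maketitle

\section{Quantum Krichever curve}

Let
\begin{equation}
\ve_1+\ve_2+\ve_3+\ve_4=0,\qquad \ve_{ij}=\ve_i+\ve_j .
\end{equation}
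The $\cN=2^*$ theory on $\BC^2_{12}$ has $\Omega$-background parameters $\ve_1,\ve_2$, adjoint mass $\ve_3$ and instanton parameter $\qe$. Instantons on the other coordinate planes of $\BC^4$ define observables of this theory \cite{N1,N3}. We need the crossed observable $\cY=\cT_{34}$ and the folded ones $\cX=\cT_{14}$, $\cZ=\cT_{13}$.

The main result of Grekov and Nekrasov \cite{GN} concerns the limit
\[
(\ve_1,\ve_2,\ve_3,\ve_4)=(\hbar,\,0,\,-\hbar n,\,\hbar(n-1)).
\]
After the change $l\to-l$ it reads
\begin{equation}\label{eq:GN}
\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l-1)}2}\,\cT_{bc}\big(w+(1-l)\ve_b\big)\,\cT_{ac}(w+l\ve_a)=0
\end{equation}
for $(a,b,c)=(1,3,4),\ (1,4,3),\ (3,4,1)$. In $U(N)$ theory $\cY$ is a polynomial of degree $N$. The first two identities then say that $\cX$ and $\cZ$ solve a quantization of Krichever's spectral curve \cite{K} of the elliptic Calogero--Moser system, and of its dual. The third is a Wronskian-type relation.

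For $\ve_2\ne0$ the two observables interact. Their joint partition function does not factorize, and it has a pole at each of the points with $l\ge1$ at which \eqref{eq:GN} would evaluate it. We show that the identities nevertheless extend to $\ve_2\neq0$ (Theorems \ref{th:main} and \ref{th:gen}), together with the polynomial form of the curve (Theorem \ref{th:curve}). Throughout, equalities are equalities of formal power series in the instanton parameters.

\section{Partitions, characters, and weights}

We assume that $\ve_1,\ve_3,\ve_4$ are linearly independent over $\mathbb Q$, and write $\BL=\BZ\ve_1+\BZ\ve_3+\BZ\ve_4$. A \emph{character} is a finite integer combination $\chi=\sum n_te^t$ of formal exponentials. Put $\chi^*=\sum n_te^{-t}$, $q_i=e^{\ve_i}$ and $P_i=1-q_i$. Until Section \ref{sec:gen} the bracket $[t]$ means $t$. Define
\begin{equation}
\sfs(t)=\frac{[t+\ve_2]}{[t]},\qquad \sE[\chi]=\prod_t[t]^{n_t},\qquad \sS[\chi]=\sE[-P_2\chi]=\prod_t\sfs(t)^{n_t}.
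\end{equation}
For a partition $\lambda$ let
\begin{equation}
\begin{aligned}
S_{bc}(\lambda)&=1-P_bP_c\sum_{(i,j)\in\lambda}q_b^{i-1}q_c^{j-1},\\
T_{bc}(\lambda)&=\frac{1-S_{bc}(\lambda)S_{bc}(\lambda)^*}{P_b^*P_c^*}
=\sum_{(i,j)\in\lambda}\Big(q_b^{\lambda^t_j-i+1}q_c^{j-\lambda_i}+q_b^{i-\lambda_j^t}q_c^{\lambda_i-j+1}\Big).
\end{aligned}
\end{equation}
When $\lambda$ is placed at $x$ in the $bc$-plane, we identify its box $(i,j)$ with the \emph{position} $x+(i-1)\ve_b+(j-1)\ve_c$. Thus rows run in the direction $c$.

We write $(x)_j=x(x+1)\cdots(x+j-1)$. For $n<m$ the product $\prod_{j=m}^{n}f_j$ means $\prod_{j=n+1}^{m-1}f_j^{-1}$.

\section{$Q$-functions, $qq$-characters, and their products}

Let $Q$ be any nonzero meromorphic function. No Bethe equation is imposed. We take $w$ generic, so that $Q$ is finite and nonzero on $w+\BL$. Put $\sQ[\chi]=\prod_tQ(t+\ve_2)^{-n_t}$. For an ordering $(a,b,c)$ of $1,3,4$, the $qq$-character of the $bc$-plane is
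\begin{equation}
\cT_{bc}(x)=\sum_\lambda\qe^{|\lambda|}\,\sS[T_{bc}(\lambda)]\;\sQ[P_ae^xS_{bc}(\lambda)].
\end{equation}
At $\ve_2=0$ these are the three observables of \cite{GN}. The joint insertion of $\cT_{bc}(x)$ and $\cT_{ac}(w)$ is the gauge origami sum \cite{N3,KN}
\begin{equation}\label{eq:W}
\cW_{abc}(x,w)=\sum_{\lambda,\mu}\qe^{|\lambda|+|\mu|}\,\sS[V]\,\sQ[\Sigma],
\end{equation}
where
\begin{equation}
\begin{gathered}
\Sigma=P_ae^xS_{bc}(\lambda)+P_be^wS_{ac}(\mu),\qquad V=T_{bc}(\lambda)+T_{ac}(\mu)+C,\\
C=q_ae^{x-w}\,\frac{S_{bc}(\lambda)S_{ac}(\mu)^*-1}{P_c^*}.
\end{gathered}
\end{equation}
The factor $\sS[C]$ is the interaction. We abbreviate
\begin{equation}
F_w(t)=\cW_{abc}(w+\ve_b+t,\,w).
\end{equation}

The deformation of the product uses two ingredients that do not depend on $Q$. They are the rational kernels
\begin{equation}\label{eq:kappa}
\kappa_l(t)=\frac1{[t-l\ve_c]}\prod_{j=1}^l\frac1{\sfs(j\ve_c-t)},\qquad l\in\BZ,
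\end{equation}
and the series
\begin{equation}\label{eq:U}
U(z)=\sum_{n\in\BZ}U_nz^n=\prod_{k\ge1}\Big((1-\qe^kz)(1-\qe^k/z)\Big)^{\rho},\qquad\rho=\frac{\ve_2}{\ve_c}.
\end{equation}
Let $\oint$ denote the sum of the residues at the points $t\in\BL$. In each order in $\qe$ this sum is finite. Define
\begin{equation}\label{eq:circ}
\cT_{bc}\circ\cT_{ac}\,(l\,|\,w)=\sum_{n\in\BZ}U_n\oint\kappa_{l+n}(t)\,F_w(t).
\end{equation}

\section{Bilinear equations}

\begin{theorem}\label{th:main}
For every ordering $(a,b,c)$ of $1,3,4$ and every $Q$,
\begin{equation}\label{eq:main}
\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l-1)}2}\;\cT_{bc}\circ\cT_{ac}\,(l\,|\,w+l\ve_a)=0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:limit}
\lim_{\ve_2\to0}\cT_{bc}\circ\cT_{ac}\,(l\,|\,w)=\cT_{bc}(w+\ve_b+l\ve_c)\,\cT_{ac}(w)\big|_{\ve_2=0}.
\end{equation}
\end{theorem}

So \eqref{eq:main} tends to \eqref{eq:GN} term by term, for each of the three pairs $\cY\circ\cX$, $\cY\circ\cZ$, $\cX\circ\cZ$.

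\section{The curve at $\ve_2\neq0$}\label{sec:curve}

We now average over the instantons of $U(N)$ theory. Let $\sa_1,\dots,\sa_N$ be the Coulomb parameters. We assume that the differences $\sa_i-\sa_j$ ($i\neq j$) and $w-\sa_i$ are not in $\mathbb Q\BL$. For an $N$-tuple $\nu$ of partitions, placed at the points $\sa_i$ in the $12$-plane, put
\begin{equation}
S_\nu=\sum_ie^{\sa_i}S_{12}(\nu^{(i)}),\qquad
m(\nu)=\sE\Big[-P_3\frac{S_\emptyset S_\emptyset^*-S_\nu S_\nu^*}{P_1^*P_2^*}\Big],
\end{equation}
\begin{equation}\label{eq:Qnu}
Q_\nu(x)=Q_\emptyset(x)\prod_{\phi\in\nu}\frac{[x-\phi-\ve_2]}{[x-\phi]},\qquad
\frac{Q_\emptyset(x)}{Q_\emptyset(x-\ve_1)}=\prod_i[x-\sa_i].
\end{equation}
For definiteness take $Q_\emptyset(x)=\prod_i(-\ve_1)^{x/\ve_1}/\Gamma\big((\sa_i-x)/\ve_1\big)$. The unnormalized average and the folded partition function are
\begin{equation}
\langle\mathcal O\rangle=\sum_\nu\qe^{|\nu|}m(\nu)\,\mathcal O|_{Q=Q_\nu},\qquad\Psi(w)=\langle\cX(w)\rangle .
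\end{equation}

\begin{theorem}\label{th:curve}
Let $(a,b,c)=(1,3,4)$. The coefficients of the series $\langle F_w(t)\rangle$ are rational in $t$ and grow at most as $t^N$. Write the polynomial part of this series as $\sum_{j=0}^Nf_j(w)\,(t/\ve_4)_j$. Then $\langle\cY\circ\cX\,(l\,|\,w)\rangle$ is the polynomial in $l$
\begin{equation}\label{eq:R}
R(l\,|\,w)=U(e^{\partial_l})\sum_{j=0}^Nf_j(w)\,\frac{(1+\rho)_j}{j!}\,(l)_j .
\end{equation}
Consequently
\begin{equation}\label{eq:curve}
\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l-1)}2}R(l\,|\,w+l\ve_1)=0 .
\end{equation}
Each $f_j(w)$ is the sum over $(\nu,\mu)$ that defines $\Psi(w)$, with a local observable inserted. This observable is a polynomial in $w$, the $\sa_i$, and the power sums $\sum_{\phi\in\nu\sqcup\mu}\phi^s$ with $0\le s\le N-2$. The same statements hold for $\cY\circ\cZ$, with $3$ and $4$ exchanged.
\end{theorem}

The power sum with $s=0$ is the instanton number, which acts as $D=\qe\partial_\qe$. Hence \eqref{eq:curve} is a closed equation for $\Psi$ when $N\le2$. Put
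\[
\sigma=\sum_{k\ge1}\frac{k\qe^k}{1-\qe^k},\qquad\gamma=\frac{\ve_3\,\ve_{24}\,(\ve_2+2\ve_4)}{\ve_4},\qquad\vartheta(z)=\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l-1)}2}z^{-l}.
\]

\begin{corollary}\label{cor:lame}
Let $N=2$ and $\sa_1=-\sa_2=\sa$. Then
\begin{multline}\label{eq:N2}
\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l-1)}2}\Big((w-\ve_4-l\ve_3)^2-\sa^2\\
+\ve_2\ve_{13}\frac{l(l-1)}2+\ve_1\ve_2D+\gamma\sigma\Big)\Psi(w+l\ve_1)=0 .
\end{multline}
The Fourier transforms
\[
\psi_\pm(z)=\vartheta(z)^{\ve_{13}/\ve_1}\sum_{w\in\pm\sa-\ve_2+\ve_1\BZ}\Res_w\ z^{(w-\ve_4)/\ve_1}\Psi(w)
\]
satisfy the non-stationary Lam\'e equation
\begin{equation}\label{eq:lame}
\Big(\ve_1^2(z\partial_z)^2+\ve_1\ve_2D-\ve_3\ve_{13}\sum_{k\in\BZ}\frac{\qe^kz}{(1-\qe^kz)^2}-\sa^2+\gamma\sigma\Big)\psi_\pm=0 .
\end{equation}
Up to constants, they are its unique formal solutions with exponents $\pm\sa/\ve_1$.
\end{corollary}

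At $\ve_2=0$ one has $\ve_3\ve_{13}=\hbar^2n(n-1)$, which is the Calogero--Moser coupling.

\section{Circular quivers, five and six dimensions}\label{sec:gen}

To pass to five dimensions, take $[t]=2\sinh(t/2)$. To pass to six, take for $[t]$ an odd Jacobi theta function normalized by $[t]=t+O(t^3)$. All genericity assumptions now include the periods of the bracket.

To pass to the $\hat A_r$ quiver, let all additive variables take values in $\BC\times\BZ_{r+1}$, and call the second component the \emph{color}. The colors of $\ve_1,\ve_2,\ve_3,\ve_4$ are $0,0,1,-1$. An element of color $0$ is \emph{neutral}, and we put $[t]=1$ for all other $t$. A function such as $Q$ is now an $(r+1)$-tuple of functions on $\BC$.

There is one coupling for each color. In all the sums above, a box at $\phi$ is now weighted by the coupling $\qe(\phi)$ of its color. Let $p$ be the order of the color of $\ve_c$, and put
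\begin{equation}
\Lambda_k(w)=\prod_{j=0}^{k-1}\qe(w+j\ve_c),\qquad\theta_l(w)=(-1)^l\prod_{i=0}^{l-1}\Lambda_i(w+i\ve_a).
\end{equation}
Up to sign, $\theta_l$ is a monomial of degree $l(l-1)/2$ in the couplings. The kernel $\kappa_l$ is given by \eqref{eq:kappa} when $t-l\ve_c$ is neutral, and is zero otherwise. With $\bar\qe_i=\Lambda_p(w+i\ve_a)$, replace \eqref{eq:U} by
\begin{equation}
\begin{gathered}
B(z)=\sum_{n\ge0}\beta_nz^n,\qquad\beta_n=\prod_{i=1}^n\frac{[(i-1)p\ve_c-\ve_2]}{[ip\ve_c]},\\
U(z\,|\,w)=\prod_{k\ge1}B(z\,\bar\qe_{-1}\cdots\bar\qe_{-k})\,B(z^{-1}\bar\qe_0\cdots\bar\qe_{k-1}).
\end{gathered}
\end{equation}
In \eqref{eq:circ} replace $\kappa_{l+n}$ by $\kappa_{l+pn}$. In four dimensions $B(z)=(1-z)^\rho$ with $\rho=\ve_2/(p\ve_c)$, so for $r=0$ we recover the earlier definitions.

For averages we take $N$ Coulomb parameters of each color, and any meromorphic solution $Q_\emptyset$ of \eqref{eq:Qnu}. In five dimensions we first multiply the right side of the equation for $Q_\emptyset$ by $e^{(N+1)x/2}$.

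\begin{theorem}\label{th:gen}
\textup{(a)} For every $r\ge0$, each of the three brackets, every ordering $(a,b,c)$ and every $Q$,
\begin{equation}\label{eq:gen}
\sum_{l\in\BZ}\theta_l(w)\;\cT_{bc}\circ\cT_{ac}\,(l\,|\,w+l\ve_a)=0,
\end{equation}
and \eqref{eq:limit} holds.

\textup{(b)} Let $a=1$ and $l=l_0+pn$, with $l_0$ fixed. In four dimensions $\langle\cY\circ\cT_{1c}\,(l\,|\,w)\rangle$ is a polynomial in $n$ of degree at most $N$. In five dimensions it is $e^{n(p\ve_c+\ve_2)/2}$ times a polynomial in $e^{np\ve_c}$ of degree at most $N$.
\end{theorem}

\section{Discussion: relation to earlier work}

The proof of \eqref{eq:GN} in \cite{GN} is an involution that moves a row from one Young diagram to the other. We use the same move in Appendix \ref{app:poles}. For $\ve_2\ne0$ it matches a residue of $\cW$ with a value of $\cW$, as in recursions of Zamolodchikov type (see \cite{P} for $\cN=2^*$ theory). The pairs of diagrams involved can be viewed as plane partitions with a pit, whose generating functions were computed in \cite{BFM}. Products and fusion of the operators $\cT_{bc}$ are studied in \cite{KN}. The kernels $\kappa_l$ and the series $U$ are what turn the residue relations into a theta series with polynomial coefficients.

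Baxter equations with both $\Omega$-background parameters are known for linear quivers. Poghosyan and Poghossian \cite{PP} deduced them for $U(2)$ gauge groups from the AGT correspondence. Jeong, Lee and Nekrasov \cite{JLN1,JLN2} derived them for super-QCD from $qq$-characters. Those equations have finitely many terms. Equations \eqref{eq:curve} and \eqref{eq:N2} are their counterparts with adjoint matter, where the order is infinite and the $Q$-observable is dressed by folded instantons.

A non-stationary Calogero--Moser equation was obtained in \cite{N5} for the orbifold surface defect. Corollary \ref{cor:lame} obtains the two-body equation from the folded defect, without using AGT. The extension of \eqref{eq:GN} to $\hat A_r$ quivers at $\ve_2=0$ was announced in \cite{GN}. Folded instantons are related to Krichever's Lax matrix in \cite{G}.

Our results have three limitations. We do not study convergence in $\qe$. For $N\ge3$, equation \eqref{eq:curve} contains insertions of higher local observables, so it is not an equation for $\Psi$ alone. In six dimensions we prove \eqref{eq:gen}, but no analogue of Theorem \ref{th:gen}(b).

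\appendix

\section{Poles of the joint observable}\label{app:poles}

Appendices \ref{app:poles}--\ref{app:poly} use the general setting of Section \ref{sec:gen}. For $\cN=2^*$ theory, put $r=0$, $p=1$, $[t]=t$ and $\Lambda_k=\qe^k$. For $h\ge1$ let
\[
\varpi_h=\prod_{j=1}^h\sfs(j\ve_c),\qquad\varpi'_h=[\ve_2]\prod_{j=1}^{h-1}\sfs(-j\ve_c).
\]

\begin{proposition}\label{pr:poles}
The poles of $F_y(t)$ on $\BL$ are simple. They can occur only at $t=k\ve_c$ with $k\ge1$, and at $t=k\ve_c+\ve_2$ with $k\le0$. For $h\ge1$,
\begin{align}
F_y(0)&=F_{y+\ve_a}(\ve_c+\ve_2),\label{eq:f0}\\
\Res_{t=h\ve_c}F_y(t)&=-\varpi_h\varpi_h'\,\Lambda_h(y)\,F_{y+\ve_a}\big((h+1)\ve_c+\ve_2\big),\label{eq:f1}\\
\Res_{t=(1-h)\ve_c+\ve_2}F_{y+\ve_a}(t)&=\varpi_h\varpi_h'\,\Lambda_{-h}(y)^{-1}F_y(-h\ve_c).\label{eq:f2}
\end{align}
\end{proposition}

\subsection{Duality}
Put $\bar\chi=q_aq_bq_c\chi^*=e^{-\ve_2}\chi^*$. The bracket is odd on neutral elements, so $\sfs(-t-\ve_2)=\sfs(t)^{-1}$. Hence $\sS[\bar\chi]=\sS[\chi]^{-1}$.

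Let $\cN=P_ae^x+P_be^w$, and let $K=\sum e^\phi$, summed over the boxes of $\lambda$ and $\mu$. Then
\begin{equation}\label{eq:dual}
\Sigma=\cN-P_aP_bP_cK,\qquad V-\bar V=\frac{\cN\cN^*-\Sigma\Sigma^*}{P_a^*P_b^*P_c^*}.
\end{equation}
To check the second formula, expand its right side using $P_i=-q_iP_i^*$. The diagonal terms are $P_aT_{bc}=T_{bc}-\bar T_{bc}$ and $P_bT_{ac}=T_{ac}-\bar T_{ac}$. The mixed terms are $C$ and
\[
q_be^{w-x}\,\frac{S_{ac}(\mu)S_{bc}(\lambda)^*-1}{P_c^*}=-\bar C .
\]
Since $\sS[C]=\sS[-\bar C]$, this also shows that
\begin{equation}\label{eq:sym}
\cW_{abc}(x,w)=\cW_{bac}(w,x).
\end{equation}

Let $x-w=\delta+\eta$, with $\delta\in\BL$ and $\eta\to0$. On $\BL$, the function $\sfs$ has a pole at $0$ and a zero at $-\ve_2$, and is otherwise finite and nonzero. Let $d_0$ and $d_1$ be the coefficients of $1$ and of $e^{-\ve_2}$ in $C|_{\eta=0}$. These two monomials do not occur in $T_{bc}$ or $T_{ac}$. Therefore
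\begin{equation}\label{eq:lead}
\sS[V]=(-1)^{d_1}\Big(\frac{[\ve_2]}\eta\Big)^{d_0-d_1}\sS'[V]\,\big(1+O(\eta)\big),
\end{equation}
where $\sS'[V]$ is the product at $\eta=0$ with those two monomials omitted.

The involution $t\mapsto-t-\ve_2$ has no fixed point in $\BL$. Grouping the factors by its orbits shows that $\sS'[V]$ depends only on $V-\bar V$, and does so multiplicatively.

\subsection{Location of the poles}
Write $\delta=m\ve_a-n\ve_b+k\ve_c$. We have
\[
S_{bc}(\lambda)=\sum_{i\ge0}q_b^i\big(q_c^{\lambda_{i+1}}-q_c^{\lambda_i}\big),\qquad\frac1{P_c^*}=\sum_{s\ge0}q_c^{-s},
\]
with the term $q_c^{\lambda_0}$ omitted, and a similar formula for $S_{ac}(\mu)$. The coefficient $d_0$ comes from the $q_b^n$ part of $S_{bc}(\lambda)$ and the $q_a^{m+1}$ part of $S_{ac}(\mu)$. The coefficient $d_1$ comes from the $q_b^{n+1}$ and $q_a^m$ parts. Below, $\one(\cdot)$ is the indicator function.

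\smallskip
\emph{Case $m,n\ge0$.} With the convention $\lambda_0=\mu_0=\infty$, put
\[
(u_-,u,u_+)=(k+\lambda_n,\,k+\lambda_{n+1},\,k+\lambda_{n+2}),\qquad(v_-,v,v_+)=(\mu_m,\mu_{m+1},\mu_{m+2}).
\]
Then
\[
d_0=\one(u<v\le u_-)-\one(u<v_+\le u_-),\qquad d_1=\one(u_+\le v_-<u)-\one(u_+\le v<u).
\]
There are three possibilities.
\begin{itemize}
\item If $u=v$, then $d_0=d_1=0$.
\item If $u<v$, then $d_1=0$ and $d_0\le1$, with equality exactly when $v\le u_-$ and $v_+\le u$.
\item If $u>v$, then $d_0=0$ and $-d_1\le1$, with equality exactly when $u_+\le v$ and $u\le v_-$.
\end{itemize}
So a term has at most a simple pole. It has one exactly when $u\neq v$ and the exchange $u\leftrightarrow v$ produces another pair of partitions.

At $\eta=0$ the two rows concerned contribute
\[
e^{w+m\ve_a}\,(q_c^k-q_c^u+1-q_c^v)/P_c
\]
to $K$. The exchange therefore preserves $K$. Hence it preserves the product of couplings, $\Sigma$ and, by \eqref{eq:dual}, $\sS'[V]$. It changes $(-1)^{d_1}$. The residues cancel in pairs.

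\smallskip
\emph{Case $n=-1$, $m\ge1$.} Here $d_0=0$ and $d_1=\one(k+\lambda_1>\mu_{m+1})-\one(k+\lambda_1>\mu_m)\ge0$. There is no pole.

\smallskip
\emph{Case $m=-1$, $n\ge1$.} Here $d_1=0$ and $d_0=\one(k+\lambda_{n+1}\ge\mu_1)-\one(k+\lambda_n\ge\mu_1)\le0$. There is no pole.

\smallskip
\emph{Cases $(m,n)=(0,-1)$ and $(-1,0)$.} Now the term $-1$ in the numerator of $C$ also contributes, and
\begin{align}
\delta&=\ve_b+k\ve_c:&d_0&=0,&d_1&=\one(k+\lambda_1>\mu_1)-\one(k\ge1);\label{eq:A}\\
\delta&=-\ve_a+k\ve_c:&d_1&=0,&d_0&=\one(k+\lambda_1\ge\mu_1)-\one(k\ge0).\label{eq:B}
\end{align}
Poles are simple. They require $k\ge1$ in \eqref{eq:A} and $k\le-1$ in \eqref{eq:B}. The corresponding values of $t=\delta-\ve_b$ are $k\ve_c$ and $(k+1)\ve_c+\ve_2$.

\smallskip
For all other $(m,n)$ we have $d_0=d_1=0$. This proves the first two assertions of the proposition.

\subsection{Moving a row}
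Fix $k\ge0$, and compare the points
\[
(x,w)=(y+\ve_b+k\ve_c,\ y),\qquad(\tilde x,\tilde w)=(y+k\ve_c,\ y+\ve_a).
\]
By \eqref{eq:A}, the residue at the first point (the value, if $k=0$) comes from the pairs with $k+\lambda_1\le\mu_1$. By \eqref{eq:B}, the value at the second point comes from the pairs with $k+\tilde\lambda_1\ge\tilde\mu_1$. On each of these two sets $(d_0,d_1)$ is constant. The move of \cite{GN},
\[
\tilde\lambda=(\mu_1-k,\lambda_1,\lambda_2,\dots),\qquad\tilde\mu=(\mu_2,\mu_3,\dots),
\]
is a bijection between the two sets. It gives
\[
K-\tilde K=e^y(1+q_c+\dots+q_c^{k-1}),\qquad\cN-\tilde\cN=e^yP_aP_b(1-q_c^k).
\]
Thus $\Sigma=\tilde\Sigma$, and the products of couplings differ by the factor $\Lambda_k(y)$.

By \eqref{eq:dual}, the ratio $\sS'[V]/\sS'[\tilde V]$ does not depend on the pair. By \eqref{eq:lead}, we may therefore compute the ratio of the two sums from the single pair $(\lambda,\mu)=(\emptyset,(k))$. For this pair $\tilde V=0$, and
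\[
V=\sum_{j=1}^k\Big(q_c^j+q_aq_c^{1-j}+e^\eta q_bq_c^j-e^\eta q_aq_bq_c^j\Big).
\]
At $\eta=0$ the two middle monomials are exchanged by the bar, so their factors cancel. The last monomial contributes $\sfs((1-j)\ve_c-\eta)$. Hence $\sS[V]=1$ for $k=0$, and $\sS[V]=-\varpi_k\varpi'_k/\eta+O(1)$ for $k\ge1$. This proves \eqref{eq:f0} and \eqref{eq:f1}.

For \eqref{eq:f2}, apply \eqref{eq:f1} to $\cW_{bac}$ with $y-h\ve_c$ in place of $y$. Then use \eqref{eq:sym} and $\Lambda_h(y-h\ve_c)=\Lambda_{-h}(y)^{-1}$. The sign changes because the residues in $x$ and in $w$ at a simple pole in $x-w$ are opposite. \qed

\section{Derivation of the bilinear equations}\label{app:main}

We prove Theorem \ref{th:gen}(a), which contains Theorem \ref{th:main}.

\subsection{Normalized residues}
The poles of $\kappa_l$ lie among the points $j\ve_c+\ve_2$ with $j\ge1$ and $j\ve_c$ with $j\le0$. By Proposition \ref{pr:poles}, $F_y$ is regular at all of them. So $\kappa_lF_y$ has only simple poles on $\BL$, at points of the form $j\ve_c$ or $j\ve_c+\ve_2$. Put
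\[
M_k(y)=\Res_{t=k\ve_c}\kappa_kF_y,\qquad\tilde M_k(y)=\Res_{t=k\ve_c+\ve_2}\kappa_kF_y .
\]
From \eqref{eq:kappa} we have $\kappa_0=1/[t]$ and $\kappa_1=1/[t-\ve_c-\ve_2]$. For $h\ge1$,
\begin{align*}
\kappa_h(h\ve_c)&=-1/\varpi'_h,&\Res_{t=(h+1)\ve_c+\ve_2}\kappa_{h+1}&=\varpi_h,\\
\kappa_{1-h}\big((1-h)\ve_c+\ve_2\big)&=1/\varpi_h',&\Res_{t=-h\ve_c}\kappa_{-h}&=\varpi_h .
\end{align*}
The three relations \eqref{eq:f0}--\eqref{eq:f2} thus merge into one:
\begin{equation}\label{eq:M}
M_k(y)=\Lambda_k(y)\,\tilde M_{k+1}(y+\ve_a),\qquad k\in\BZ .
\end{equation}
Both $M_k$ and $\tilde M_k$ are power series in the couplings. By \eqref{eq:M}, $M_k$ has order at least $k$, and $\tilde M_k$ has order at least $1-k$. Also, $U_n$ has order at least $|n|$. All the sums below are therefore finite in each degree.

\subsection{The contour integral}
The kernels obey
\begin{equation}\label{eq:rec}
\kappa_{l+p}(t)=\kappa_l(t)\,\frac{[t-l\ve_c]}{[t-(l+p)\ve_c-\ve_2]}.
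\end{equation}
Iterating this gives, for $n\ge0$,
\[
\frac{\kappa_l}{\kappa_{l+pn}}\Big|_{t=(l+pn)\ve_c}=\beta_n=\frac{\kappa_l}{\kappa_{l-pn}}\Big|_{t=(l-pn)\ve_c+\ve_2}.
\]
For $n<0$ both ratios vanish at the indicated points. Hence
\[
\oint\kappa_lF_y=\sum_{n\ge0}\beta_n\big(M_{l+pn}(y)+\tilde M_{l-pn}(y)\big).
\]
Define $\Theta^\pm(z\,|\,y)=U(z\,|\,y)\,B(z^{\pm1})=\sum_m\Theta^\pm_m(y)z^m$. Then
\begin{equation}\label{eq:exp}
\cT_{bc}\circ\cT_{ac}\,(l\,|\,y)=\sum_{m\in\BZ}\Big(\Theta_m^+(y)\,M_{l+pm}(y)+\Theta^-_m(y)\,\tilde M_{l+pm}(y)\Big).
\end{equation}

\subsection{Cancellation}
Let $\bar\qe_i=\Lambda_p(y+i\ve_a)$. The two series $\Theta^+(\bar\qe_0z\,|\,y)$ and $\Theta^-(z\,|\,y+\ve_a)$ are both equal to
\[
\prod_{k\ge0}B(z\,\bar\qe_0\bar\qe_{-1}\cdots\bar\qe_{-k})\cdot B(z^{-1})\cdot\prod_{k\ge1}B(z^{-1}\bar\qe_1\cdots\bar\qe_k).
\]
Therefore $\Theta^-_m(y+\ve_a)=\Lambda_p(y)^m\,\Theta_m^+(y)$. Put $w_l=w+l\ve_a$. We also have
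\[
\Lambda_{l+pm}=\Lambda_l\,\Lambda_p^m,\qquad\theta_{l+1}(w)=-\theta_l(w)\Lambda_l(w_l).
\]
Combining these facts with \eqref{eq:M} gives
\[
\theta_l(w)\,\Theta_m^+(w_l)\,M_{l+pm}(w_l)=-\theta_{l+1}(w)\,\Theta_m^-(w_{l+1})\,\tilde M_{l+1+pm}(w_{l+1}).
\]
Summing over $l$ and $m$ and using \eqref{eq:exp} proves \eqref{eq:gen}.

\subsection{The limit $\ve_2\to0$}
Fix a degree in the couplings, and let $\ve_2\to0$ with $\ve_b,\ve_c$ fixed and generic. The finitely many poles that contribute to $\oint$ tend to points of the limiting lattice. Surround these points by small fixed circles. On the circles, uniformly,
\[
\sS[V]\to1,\qquad\kappa_l(t)\to1/[t-l\ve_c].
\]
Moreover $\sQ[\Sigma]$ factorizes into a $\lambda$-part and a $\mu$-part, and is regular inside the circles. Finally $U\to1$, since $\beta_n\to0$ for $n\ge1$. Cauchy's formula gives \eqref{eq:limit}. \qed

\section{Polynomiality}\label{app:poly}

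We prove Theorems \ref{th:curve} and \ref{th:gen}(b). Take $(a,b,c)=(1,3,4)$. The other case follows by symmetry, since \eqref{eq:add} below shows that $m(\nu)$ is symmetric in $3$ and $4$.

\subsection{There are no poles outside $\BL$}
This is Nekrasov's cancellation of poles \cite{N1}. We give the argument to show that the folded instantons do not disturb it.

Write $S_\lambda=e^xS_{34}(\lambda)$. Let $K_\nu,K_\lambda,K_\mu$ be the sums of $e^\phi$ over the boxes of the respective diagrams. From \eqref{eq:Qnu},
\[
\sQ_\nu[\chi]=\sQ_\emptyset[\chi]\,\sS[\chi K_\nu^*],\qquad\sQ_\nu[P_1S_\lambda]=\sE[q_1q_2S_\lambda S_\nu^*].
\]
In five dimensions the second formula has an extra factor $e^{(N+1)(x+\ve_{12})/2}$, which is the same for all terms. Next,
\[
C=P_1e^xK_\mu^*+q_1q_4P_3e^{-w}S_{14}(\mu)^*K_\lambda .
\]
Fix $\mu$ and apply the bar to the second summand. The part of a term of $\langle\cW\rangle$ that depends on $(\nu,\lambda)$ becomes
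\begin{equation}\label{eq:term}
m(\nu)\,\sS[T_{34}(\lambda)]\;\sE[q_1q_2S_\lambda S_\nu^*]\prod_{\phi\in\nu\sqcup\lambda}\qe(\phi)\,\sS[P_3e^{w-\phi}S_{14}(\mu)].
\end{equation}
The point is that boxes of $\nu$ and boxes of $\lambda$ carry the same extra weight. This weight is regular on $\sa_i+\BL$, and so are the omitted factors.

Let $x$ approach a point of $\sa_i+\BL$. Recall that $S_\nu$ is the sum of $e^\phi$ over addable boxes, minus $q_1q_2$ times the sum over removable boxes. The same holds for $S_\lambda$, with $q_3q_4$. Each diagonal of a diagram contains at most one addable or removable box. Modulo $\ve_{12}$, the difference between a position in $\lambda$ and a position in $\nu^{(i)}$ determines both diagonals. So \eqref{eq:term} has at most a simple pole. It has one exactly when a removable box of one diagram meets an addable box of the other.

The singular terms thus come in pairs $(\nu+\phi,\lambda)$ and $(\nu,\lambda+\xi)$, with $\xi-\phi\to0$. To compare them, put
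\[
\cA_\nu(u)=\sE[-P_3P_4e^{-u}S_\nu],\qquad\cA_\lambda(u)=\sE[-P_1P_2e^{-u}S_\lambda].
\]
We use the rule $\sE[\chi^*]=\sE[\chi]$, which holds when the neutral part of $\chi$ has rank zero. It applies below because $S_\nu$ has rank $N$ in every color and $\ve_2$ is neutral.

Adding the box $\phi$ changes the argument of $\sE$ in $m(\nu)$ by
\[
-P_3\big(q_1q_2e^\phi S_\nu^*+e^{-\phi}S_\nu-P_1P_2\big).
\]
The first summand has no constant term. Dualizing it turns the whole expression into $-P_3P_4e^{-\phi}S_\nu+P_1P_2P_3$. The same computation applies to $\lambda$, and we get
\begin{equation}\label{eq:add}
\begin{aligned}
\frac{m(\nu+\phi)}{m(\nu)}&=\sE[P_1P_2P_3-1]\,\lim_{u\to\phi}[\phi-u]\,\cA_\nu(u),\\
\frac{\sS[T_{34}(\lambda+\xi)]}{\sS[T_{34}(\lambda)]}&=\sE[P_2P_3P_4-1]\,\lim_{u\to\xi}[\xi-u]\,\cA_\lambda(u).
\end{aligned}
\end{equation}
The two constants are equal. Their common value is
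\[
-\frac{[\ve_{12}][\ve_{13}][\ve_{23}]}{[\ve_1][\ve_2][\ve_3][\ve_4]}\quad(r=0),\qquad\frac{[\ve_{12}]}{[\ve_1][\ve_2]}\quad(r\ge1).
\]
Finally,
\[
\frac{\sE[q_1q_2S_\lambda S_{\nu+\phi}^*]}{\sE[q_1q_2S_{\lambda+\xi}S_\nu^*]}=\frac{\cA_\lambda(\phi)}{\cA_\nu(\xi)}.
\]
So the ratio of the two terms tends to $\lim\,[\phi-\xi]/[\xi-\phi]=-1$, and their poles cancel. Hence all poles of $\langle F_w(t)\rangle$ lie in $\BL$, modulo the periods of the bracket.

\subsection{Four dimensions}
The character $S_\lambda S_\nu^*$ has neutral rank $N$, and $\sS[C]\to1$ as $x\to\infty$. So each coefficient of $\langle F_w(t)\rangle$ is a rational function of order $O(t^N)$. Since all its poles are in $\BL$, the sum $\oint\kappa_l\langle F_w\rangle$ is an integral over a large circle. As $\kappa_l=O(1/t)$, only the polynomial part of $\langle F_w\rangle$ contributes.

Write $l=l_0+pn$ with $-p<l_0\le0$, and put $\tau=(t-l_0\ve_c)/(p\ve_c)$. Then $\kappa_{l_0}dt=d\tau/\tau$, and \eqref{eq:rec} gives
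\[
\kappa_l\,dt=\frac{(\tau-n+1)_{n-1}}{(\tau-\rho-n)_n}\,d\tau\quad(n\ge1),\qquad\kappa_l\,dt=\frac{(\tau-\rho)_{-n}}{(\tau)_{1-n}}\,d\tau\quad(n\le0).
\]
We claim that
\begin{equation}\label{eq:newton}
\oint\kappa_l\,(\tau)_j=\frac{(1+\rho)_j}{j!}\,(n)_j .
\end{equation}
For a polynomial $g$, the residues of $g(\tau)/\prod_{i=0}^d(\tau-\tau_0-i)$ add up to $\Delta^dg(\tau_0)/d!$, where $\Delta$ is the forward difference. Also $\Delta^d(\tau)_m/d!=\binom md(\tau+d)_{m-d}$.
\begin{itemize}
\item For $n\ge1$, take $g=(\tau-n+1)_{n-1+j}$, $d=n-1$ and $\tau_0=1+\rho$. The result is $\binom{n-1+j}{j}(1+\rho)_j$.
\item For $n\le0$ and $j\le-n$, take $g=(\tau-\rho)_{-n}$, $d=-n-j$ and $\tau_0=n$. The result is $\binom{-n}j(-\rho-j)_j$.
\item For $n\le0$ and $j>-n$, the integrand is a polynomial, and the result is $0$.
\end{itemize}
In each case this is \eqref{eq:newton}. The sum against $U_n$ in \eqref{eq:circ} acts on polynomials in $n$ as $U(e^{\partial_n})$. This proves \eqref{eq:R} and the four-dimensional part of Theorem \ref{th:gen}(b). Averaging \eqref{eq:main} gives \eqref{eq:curve}.

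It remains to describe the $f_j$ for $r=0$. A term of $\langle\cW(x,w)\rangle$ is the product of a term of $\Psi(w)$, the weight $\qe^{|\lambda|}\sS[T_{34}(\lambda)]$, and
\begin{multline}\label{eq:xdep}
\prod_i(x+\ve_{12}-\sa_i)\cdot\sE[-P_3P_4\,q_1q_2K_\lambda S_\emptyset^*]\\
\times\sE[-P_2P_3\,q_1q_4e^{-w}K_\lambda]\prod_{\phi\in\nu\sqcup\mu}\sE[-P_1P_2\,e^{-\phi}S_\lambda].
\end{multline}
At large $x$,
\begin{equation}\label{eq:log}
\log\sE[-P_iP_je^{x+u}]=\frac{\ve_i\ve_j}{x^2}+O(x^{-3}),
\end{equation}
and the coefficient of $x^{-s}$ is a polynomial in $u$ of degree $s-2$. The polynomial part of \eqref{eq:xdep} therefore involves only power sums of degree at most $N-2$. Summing over $\lambda$ completes the proof of Theorem \ref{th:curve}. \qed

\subsection{Five dimensions}
With our normalization of $Q_\emptyset$, each coefficient of $\kappa_l\langle F_w\rangle$ is $2\pi i$-periodic in $t$. It is $O(e^t)$ as $\operatorname{Re}t\to-\infty$ and $O(e^{Nt})$ as $\operatorname{Re}t\to+\infty$. So $\oint$ extracts the constant term of its expansion in $e^{-t}$ at $+\infty$. By \eqref{eq:rec},
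\[
\frac{\kappa_{l_0+pn}}{\kappa_{l_0}}=e^{n(p\ve_c+\ve_2)/2}\prod_{i=0}^{n-1}\frac{1-e^{(l_0+pi)\ve_c-t}}{1-e^{(l_0+pi+p)\ve_c+\ve_2-t}} .
\]
Take the logarithm of the product and sum the geometric progressions in $i$. This shows that the coefficient of $e^{-jt}$ in the product is a polynomial in $e^{np\ve_c}$ of degree at most $j$. Only $j\le N$ contributes to the constant term. The shifts of $n$ in \eqref{eq:circ} preserve this form. Theorem \ref{th:gen}(b) follows. \qed

\section{Rank two and the Lam\'e equation}

We prove Corollary \ref{cor:lame}. We need the rank one formula of \cite{NO,CO},
\[
Z_{34}:=\sum_\lambda\qe^{|\lambda|}\,\sS[T_{34}(\lambda)]=\prod_{k\ge1}(1-\qe^k)^{-\frac{\ve_{23}\ve_{24}}{\ve_3\ve_4}} .
\]
It gives $DZ_{34}=\frac{\ve_{23}\ve_{24}}{\ve_3\ve_4}\,\sigma Z_{34}$. By \eqref{eq:log}, for $N=2$ the polynomial part of \eqref{eq:xdep} is
\[
(x+\ve_{12})^2-\sa^2+\ve_1\ve_2\big(|\nu|+|\mu|\big)+\ve_3(\ve_2+2\ve_4)|\lambda| .
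\]
Put $x=w+\ve_3+t$ and sum over all partitions. The polynomial part of $\langle F_w(t)\rangle$ is
\[
Z_{34}\Big((w-\ve_4+t)^2-\sa^2+\ve_1\ve_2D+\frac{\ve_{23}\ve_{24}(\ve_2+2\ve_4)}{\ve_4}\,\sigma\Big)\Psi(w).
\]
The map \eqref{eq:newton} acts by
\[
1\mapsto1,\qquad t\mapsto\ve_{24}\,l,\qquad t^2\mapsto\ve_{24}^2\,l^2-\ve_2\ve_{24}\frac{l(l-1)}2 .
\]
Further, $U(e^{\partial_l})=U(1)\big(1-\rho\sigma\partial_l^2+\cdots\big)$, and $\partial_l^2$ sends the image of $t^2$ to $\ve_{24}(\ve_2+2\ve_4)$. The two multiples of $\sigma$ add up to $\gamma\sigma$. Now substitute $w+l\ve_1$ for $w$, use $\ve_{24}=-\ve_{13}$, and divide \eqref{eq:curve} by $U(1)Z_{34}$. The result is \eqref{eq:N2}.

Each coefficient of $\Psi$ is a rational function of $w$ times
\[
\frac{Q_\emptyset(w+\ve_{23})}{Q_\emptyset(w+\ve_2)},
\]
whose poles are the points $\pm\sa-\ve_2+\ve_1\BZ_{\ge0}$. So in each order in $\qe$, the sum of residues $\chi_\pm=\vartheta^{-\ve_{13}/\ve_1}\psi_\pm$ runs over a half-line. It follows that
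\[
\psi_\pm\in z^{\pm\sa/\ve_1}\,\BC((z))[\log z][[\qe]] ,
\]
and its term of order $\qe^0$ begins with a nonzero multiple of $z^{\pm\sa/\ve_1}$.

Multiply \eqref{eq:N2} by $z^{(w-\ve_4)/\ve_1}$, take the residues, and shift $w\to w-l\ve_1$ in the $l$-th term. With a prime denoting $z\partial_z$, we get
\[
\ve_1^2\vartheta\chi_\pm''+2\ve_1\ve_{13}\vartheta'\chi_\pm'+\ve_{13}^2\vartheta''\chi_\pm+\ve_2\ve_{13}(D\vartheta)\chi_\pm+\vartheta\,(\ve_1\ve_2D-\sa^2+\gamma\sigma)\chi_\pm=0 .
\]
In terms of $\psi_\pm$ this is
\[
\ve_1^2\psi_\pm''+\ve_1\ve_2D\psi_\pm+\big(\ve_3\ve_{13}(\log\vartheta)''-\sa^2+\gamma\sigma\big)\psi_\pm=0 .
\]
By the Jacobi triple product, $(\log\vartheta)''=-\sum_{k\in\BZ}\qe^kz/(1-\qe^kz)^2$. This proves \eqref{eq:lame}.

For uniqueness, order the monomials $\qe^jz^{\pm\sa/\ve_1+i}$ first by $j$ and then by $i$. The potential and $\sigma$ raise this order. The rest of the operator multiplies such a monomial by $\ve_1(\ve_1i^2\pm2\sa i+\ve_2j)$, which vanishes only for $i=j=0$. At $i=j=0$ it kills no nonconstant polynomial in $\log z$, because $\sa\ne0$. So a solution is determined by the coefficient of $z^{\pm\sa/\ve_1}$. \qed

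\end{document}
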